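\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=.5ex,leftmargin=6ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Haus}[1]{\mathscr H^{#1}}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline\nabla}
\newcommand{\bD}{\overline\Delta}
\newcommand{\cB}{\overline B}
\renewcommand{\phi}{\varphi}
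\renewcommand{\rho}{\varrho}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[The $L^1$ capacity of the fractional gradient]{The $L^1$ capacity of the fractional gradient, Lebesgue points and Painlev\'e's problem for the fractional divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $\alpha\in(0,1)$, we prove a weak-type inequality for the maximal function of a $BV^\alpha$ function with respect to the capacity generated by the $L^1$ norm of the fractional gradient. We deduce that $BV^\alpha$ functions have Lebesgue points outside a set of zero capacity, and we show that every compact set of zero capacity is exceptional for some bounded $BV^\alpha$ function. Such a set may have positive $\Haus{n-\alpha}$ measure, which answers a question of Comi and Stefani in the negative. Nevertheless, the Gauss--Green formula holds for every bounded fractional divergence-measure field and every bounded $BV^\alpha$ function. We also prove that the Painlev\'e capacity of the fractional divergence is comparable to this capacity, and hence countably semiadditive.
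\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical framework}

For $f\in L^1_{\rm loc}(\R^n)$, let $Mf$ be the centered Hardy--Littlewood maximal function and let
\begin{equation}\label{eq:precise}
f^\star(x)=\lim_{r\to0^+}\fint_{B_r(x)}f\di y
\end{equation}
be the \emph{precise representative}, wherever the limit exists. Much of the fine theory of $BV$ functions rests on the inequality
\begin{equation}\label{eq:classical}
\Capa_1(\{Mf>\lambda\})\le\frac{c_n}{\lambda}\,|Df|(\R^n).
\end{equation}
Here $\Capa_1$ is the capacity generated by the $L^1$ norm of the gradient. Its null sets are the $\Haus{n-1}$-negligible sets, and the precise representative of a $BV$ function exists outside one of them, see~\cite{AFP,EG}.

The same sets govern bounded divergence-measure fields. They are negligible for the divergence of any such field, and this gives a meaning to the Leibniz rule and the Gauss--Green formula of Anzellotti and Chen--Frid~\cite{Anz,CF}. The compact ones are exactly the removable sets for bounded solutions of $\div F=0$, see~\cite{Moo,PT}. The proofs of these facts depend on truncation and on the coarea formula.

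\subsection{The fractional framework}

Let $n\ge1$ and $\alpha\in(0,1)$. The \emph{fractional $\alpha$-gradient} of $h\in C^\infty_c(\R^n)$ is
\[
\nabla^\alpha h(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(h(y)-h(x))(y-x)}{|y-x|^{n+\alpha+1}}\di y,
\]
where $\mu_{n,\alpha}>0$ is chosen so that $\nabla^\alpha=\nabla I_{1-\alpha}$, with $I_{1-\alpha}$ the Riesz potential. For a function $f$ and a vector field $F$ in $L^p$, $p\in[1,+\infty]$, one defines the distributions
\[
\langle D^\alpha f,h\rangle=-\int_{\R^n}f\,\nabla^\alpha h\di x,
\qquad
\langle\div^\alpha F,h\rangle=-\int_{\R^n}F\cdot\nabla^\alpha h\di x.
\]
Following Comi and Stefani~\cite{CS19,CS24}, we write $f\in BV^{\alpha,p}(\R^n)$, respectively $F\in\DM^{\alpha,p}(\R^n)$, if the corresponding distribution is a finite Radon measure. We abbreviate $BV^\alpha=BV^{\alpha,1}$.

The classical tools are not available here, since the coarea formula and the local chain rule both fail~\cite{CS19,CS23}. Moreover, Spector~\cite{Sp} showed that $\|\nabla^\alpha f\|_{L^1}$ does not control the integral of $|f|$ with respect to the $(n-\alpha)$-dimensional Hausdorff content. Comi, Spector and Stefani~\cite{CSS} used an embedding into Bessel potential spaces to prove that $BV^{\alpha,p}$ functions have Lebesgue points $\Haus{n-\alpha+\eps}$-a.e., for every $\eps>0$.

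This is not enough to integrate $g^\star$ against $\div^\alpha F$ when $F\in\DM^{\alpha,\infty}(\R^n)$, because the sharp dimensional bound is $|\div^\alpha F|\ll\Haus{n-\alpha}$, see~\cite{CS24}. The Gauss--Green formula of~\cite{CS24} therefore requires $g\in W^{\alpha,1}(\R^n)$, and \cite[Sec.~1.3]{CS24} asks whether $g^\star$ exists $\Haus{n-\alpha}$-a.e.\ for every $g\in BV^{\alpha,\infty}(\R^n)$. We show that the Hausdorff measure has to be replaced by the following capacity, versions of which appear in~\cite{CSS,LX}.

\begin{definition}[Fractional $1$-capacity]
For a compact set $K\subset\R^n$, we let
\[
\Capa_\alpha(K)=\inf\big\{\|\nabla^\alpha h\|_{L^1}:h\in C^\infty_c(\R^n),\ h\ge\chi_K\text{ on }\R^n\big\}.
\]
For a Borel set $B$, we let $\Capa_\alpha(B)=\sup\{\Capa_\alpha(K):K\subset B\text{ compact}\}$.
\end{definition}

\subsection{Main results}

Our central result is the fractional counterpart of~\eqref{eq:classical}.

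\begin{theorem}[Capacitary inequality]\label{res:weak}
There exists $C_{n,\alpha}>0$ such that
\[
\Capa_\alpha(\{Mf>\lambda\})\le\frac{C_{n,\alpha}}{\lambda}\,|D^\alpha f|(\R^n)
\]
for all $f\in BV^\alpha(\R^n)$ and $\lambda>0$. Equivalently, if $F\in L^\infty(\R^n;\R^n)$ and $\mu=\div^\alpha F\ge0$, then
\[
\mu(\{Mf>\lambda\})\le\frac{C_{n,\alpha}}{\lambda}\,\|F\|_{L^\infty}\,|D^\alpha f|(\R^n).
\]
\end{theorem}

Let $S_f$ be the set of points which are not Lebesgue points of $f$. Our second result determines the size of $S_f$, with no assumption on the singular part of $D^\alpha f$.

\begin{theorem}[Lebesgue points of $BV^{\alpha,p}$ functions]\label{res:lebesgue}
The following hold.
\begin{enumerate}
\item If $f\in BV^{\alpha,p}(\R^n)$ for some $p\in[1,+\infty]$, then $\Capa_\alpha(S_f)=0$.
\item If $K$ is compact and $\Capa_\alpha(K)=0$, then there is $f\in BV^\alpha(\R^n)$, with $0\le f\le1$ and $|D^\alpha f|\ll\Leb n$, such that the limit~\eqref{eq:precise} exists at no point of $K$.
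\item There is a compact set $K$ with $\Capa_\alpha(K)=0$ and $\Haus{n-\alpha}(K)>0$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the question of~\cite{CS24} has a negative answer in every dimension. The formula which motivated the question is nevertheless true.

\begin{theorem}[Pairing and Gauss--Green formula]\label{res:gg}
Let $F\in\DM^{\alpha,\infty}(\R^n)$ and $g\in BV^\alpha(\R^n)\cap L^\infty(\R^n)$. Then $|\div^\alpha F|(S_g)=0$. As $\eps\to0^+$, the measures $F\cdot\nabla^\alpha(\rho_\eps*g)\,\Leb n$ converge weakly to a measure $(F,D^\alpha g)$, independent of the mollifier $\rho$. This measure satisfies $|(F,D^\alpha g)|\le\|F\|_{L^\infty}|D^\alpha g|$ and
\[
\int_{\R^n}g^\star\di\div^\alpha F=-(F,D^\alpha g)(\R^n).
\]
\end{theorem}

Our last result concerns bounded fields whose fractional divergence need not be a measure. A compact set $K$ is \emph{removable} if, for every open set $O\supset K$ and every $F\in L^\infty(\R^n;\R^n)$, the equation $\div^\alpha F=0$ in $O\setminus K$ implies $\div^\alpha F=0$ in $O$. In analogy with analytic capacity, we let
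\[
\gamma_\alpha(K)=\sup\big\{|\langle\div^\alpha F,1\rangle|:\|F\|_{L^\infty}\le1,\ \supp\div^\alpha F\subset K\big\},
\]
and we define $\gamma_\alpha^+(K)$ by adding the constraint $\div^\alpha F\ge0$.

\begin{theorem}[Removable sets and semiadditivity]\label{res:painleve}
There exists $C=C_{n,\alpha}$ such that
\[
C^{-1}\Capa_\alpha(K)\le\gamma_\alpha^+(K)\le\gamma_\alpha(K)\le C\Capa_\alpha(K)
\]
for every compact set $K$. In particular, $\gamma_\alpha(K)\le C^2\sum_j\gamma_\alpha(K_j)$ whenever $K$ is covered by countably many compact sets $K_j$. Moreover, $K$ is removable if and only if $\Capa_\alpha(K)=0$.
\end{theorem}

Theorem~\ref{res:painleve} is an analogue of the theorems of Tolsa~\cite{To} and Volberg~\cite{Vo} on analytic and Lipschitz harmonic capacity. The closest earlier results concern the special fields $F=\mathcal K*\div^\alpha F$, where $\mathcal K$ is the vector Riesz kernel of homogeneity $\alpha-n$. The capacity defined by these fields is semiadditive and comparable to the Riesz capacity $\dot C_{2\alpha/3,3/2}$, by the work of Mateu--Prat--Verdera~\cite{MPV}, Prat~\cite{Pr} and Jaye--Nazarov--Reguera--Tolsa~\cite{JNRT}. A weak-type inequality for it follows from non-homogeneous Calder\'on--Zygmund theory~\cite{NTV}.

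For $n=1$ there are no other fields, up to constants, and Theorems~\ref{res:weak}, \ref{res:lebesgue}(i) and~\ref{res:painleve} can be derived from that theory. For $n\ge2$ the situation is different. The capacity $\dot C_{2\alpha/3,3/2}$ vanishes on all sets of finite $\Haus{n-\alpha}$ measure, whereas $\Capa_\alpha$ does not (Example~\ref{exa:dust}). Thus Theorem~\ref{res:weak} applies to measures $\mu$ for which the singular integral with kernel $\mathcal K$ is unbounded on $L^2(\mu)$, and its proof has to use that $D^\alpha f$ is curl-free. We do not give a metric description of the sets of zero capacity.

The main step is the estimate
\begin{equation}\label{eq:square}
\int_{\R^n}f^2\di\mu\le C_{n,\alpha}\|F\|_{L^\infty}\|f\|_{L^\infty}|D^\alpha f|(\R^n),\qquad\mu=\div^\alpha F\ge0,
\end{equation}
for smooth $f$, which takes the place of the chain rule. We extend $f$ and $F$ to a half-space by the conjugate equations of Caffarelli and Silvestre~\cite{CaS} and compute the left-hand side of~\eqref{eq:square} in two ways. Both computations produce the same positive energy, once with the constant $2\alpha$ and once with the constant $2\alpha/3$. The energy is therefore bounded by the error terms, which we control by the subharmonicity of the modulus, in the spirit of Stein and Weiss~\cite{SW}.

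The factor $3$ is the one familiar from the symmetrization of Riesz kernels in~\cite{MPV}. We also use the partition of unity of Harvey and Polking~\cite{HP}, an absorption argument modeled on the induction on scales of~\cite{To}, and the idea of Mattila and Verdera~\cite{MV} of deriving convergence from antisymmetry and zero density.

\subsection{Organization of the paper}

Section~\ref{sec:proofs} contains the proofs. After some preliminaries, we construct a substitute for truncation in Section~\ref{subsec:stop} and prove~\eqref{eq:square} in Sections~\ref{subsec:ext} and~\ref{subsec:energy}. The four theorems are deduced in Sections~\ref{subsec:weak}--\ref{subsec:painleve}. Section~\ref{sec:examples} presents two sets of positive and finite $\Haus{n-\alpha}$ measure. The first has zero capacity and proves Theorem~\ref{res:lebesgue}(iii), while the second has positive capacity.

\section{Proofs of the main results}\label{sec:proofs}

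\subsection{General notation}

Throughout the paper,
\[
\beta=1-\alpha,\qquad s=n-\alpha,\qquad[f]=|D^\alpha f|(\R^n),
\]
and the constants implicit in $\lesssim$ depend only on $n$ and $\alpha$. We write $K^\delta$ for the closed $\delta$-neighborhood of $K$. We fix a smooth non-increasing function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,+\infty)$. We also fix a radially non-increasing mollifier $\rho\in C^\infty_c(B_1)$ and set $f_r=\rho_r*f$, so that $\nabla^\alpha f_r=\rho_r*D^\alpha f$.

\subsubsection*{Representation formula}
For a suitable constant $c=c_{n,\alpha}$, every $f\in BV^\alpha(\R^n)$ satisfies
\begin{equation}\label{eq:repr}
f(x)=\int_{\R^n}\mathcal K(x-y)\cdot\mathrm dD^\alpha f(y)\quad\text{for a.e. }x,\qquad\mathcal K(x)=c\,\frac{x}{|x|^{s+1}}.
\end{equation}
For $f\in C^\infty_c(\R^n)$ this is proved in~\cite{SS,CS19}. The general case follows because $f$ is the $L^1$ limit of test functions $f^k$ with $[f^k]\to[f]$, see~\cite[Th.~3.8]{CS19}.

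\subsubsection*{Products with test functions}
If $\phi\in C^\infty_c(\R^n)$ and $f\in BV^{\alpha,p}(\R^n)$, then Fubini's Theorem gives, as in~\cite{CS22},
\begin{equation}\label{eq:leibniz}
D^\alpha(\phi f)=\phi\,D^\alpha f+T_\phi f\,\Leb n,
\qquad
T_\phi f(z)=\mu_{n,\alpha}\int_{\R^n}f(y)\frac{(\phi(y)-\phi(z))(y-z)}{|y-z|^{n+\alpha+1}}\di y.
\end{equation}
We say that $\phi$ is \emph{adapted} to $B_r(x)$ if $\phi\in C^\infty_c(B_{4r}(x))$ and $|\phi|+r|\nabla\phi|\lesssim1$. In this case $[\phi]\lesssim r^s$ and
\begin{equation}\label{eq:commutator}
\|T_\phi f\|_{L^1}\lesssim r^{-\alpha}\int_{\R^n}|f(y)|\Big(1+\frac{|y-x|}{r}\Big)^{-n-\alpha}\di y.
\end{equation}
In particular, $\phi f\in BV^\alpha(\R^n)$. Inserting~\eqref{eq:repr} in~\eqref{eq:commutator}, we get
\begin{equation}\label{eq:mult}
[\phi f]\lesssim[f]\quad\text{for all }f\in BV^\alpha(\R^n)\text{ and all adapted }\phi.
\end{equation}

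\subsection{Duality and local estimates}

Let $\A$ be the set of non-negative Radon measures $\mu$, not necessarily finite, such that $|\int h\di\mu|\le[h]$ for all $h\in C^\infty_c(\R^n)$. By the Hahn--Banach Theorem, these are the non-negative measures of the form $\div^\alpha F$ with $\|F\|_{L^\infty}\le1$. Testing with adapted functions, we see that $\mu(B_r(x))\lesssim r^s$ for $\mu\in\A$.

\begin{lemma}[Duality]\label{res:dual}
For every Borel set $B$ and every compact set $K$,
\[
\Capa_\alpha(B)=\sup_{\mu\in\A}\mu(B),\qquad\gamma^+_\alpha(K)=\inf\{[h]:h\in C^\infty_c(\R^n),\ h\ge1\text{ on }K\}.
\]
\end{lemma}

\begin{proof}
We may assume $B=K$. Clearly $\mu(K)\le\Capa_\alpha(K)$ for $\mu\in\A$. The functional $p(\phi)=\inf\{[h]:h\in C^\infty_c(\R^n),\ h\ge\phi\}$ is sublinear on the bounded functions with compact support. Hence there is a linear functional $\ell\le p$ with $\ell(\chi_K)=p(\chi_K)$. Since $p(\phi)=0$ for $\phi\le0$, this functional is positive. Its restriction to $C_c(\R^n)$ is a measure $\mu\in\A$ with $\mu(K)\ge\ell(\chi_K)=\Capa_\alpha(K)$. The second formula follows from the same argument in $C(K)$.
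\end{proof}

Thus $\Capa_\alpha$ is countably subadditive, and the two forms of Theorem~\ref{res:weak} are equivalent. By~\eqref{eq:repr}, the restriction of $\Leb n$ to a ball is a multiple of an element of $\A$. Hence sets of zero capacity are Lebesgue negligible.

Given $f\in BV^\alpha(\R^n)$, we write $\nu=|D^\alpha f|$ and
\[
\Theta(x,r)=r^\alpha\sup_{R\ge r}\frac{\nu(\cB_R(x))}{R^n},\qquad\Theta^\sharp(x)=\sup_{r>0}\Theta(x,r)=\sup_{r>0}\frac{\nu(\cB_r(x))}{r^s}.
\]
Note that $\Theta(x,\cdot)$ is continuous.

\begin{lemma}[Local estimates]\label{res:local}
Let $f\in BV^\alpha(\R^n)$, $x\in\R^n$ and $r>0$, and fix $q=q_{n,\alpha}$ with $1<q<\min\{2,n/s\}$. Then:
\begin{enumerate}
\item $r|\nabla f_r|+r|\partial_rf_r|\lesssim\Theta(x,r)$ on $B_{3r}(x)$;
\item $\big(\fint_{B_{3r}(x)}|f-f_r(x)|^q\di y\big)^{1/q}\lesssim\Theta(x,r)$;
\item $[\phi(f-f_r)]\lesssim r^s\,\Theta(x,r)$ if $\phi$ is adapted to $B_r(x)$.
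\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and translation, let $x=0$ and $r=1$, and write $\Theta=\Theta(0,1)$. Since $\nu(\cB_R)\le\Theta(1+R^n)$ for all $R>0$, every radially non-increasing $\omega\ge0$ satisfies
\begin{equation}\label{eq:layer}
\int_{\R^n}\omega\di\nu\lesssim\Theta\,(\|\omega\|_{L^1}+\|\omega\|_{L^\infty}).
\end{equation}
The kernels $\nabla(\rho_r*\mathcal K)$ and $\partial_r(\rho_r*\mathcal K)$ at $r=1$ are bounded by a multiple of the integrable function $\omega_0=(1+|\cdot|)^{-s-1}$. So (i) follows from~\eqref{eq:repr} and~\eqref{eq:layer}.

Similarly, $|f-f_1|\lesssim k*\nu$, where $k(z)=|z|^{-s}(1+|z|)^{-1}\lesssim\omega_0(z)+|z|^{-s}\chi_{B_1}(z)$. The last function is in $L^q$, so (ii) follows from Minkowski's inequality and (i).

Finally, by~\eqref{eq:leibniz} and~\eqref{eq:commutator}, we have $[\phi(f-f_1)]\lesssim\nu(B_5)+\int\omega\di\nu$ with $\omega=k*(1+|\cdot|)^{-n-\alpha}$. This function is bounded, integrable and radially non-increasing, so~\eqref{eq:layer} gives (iii).
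\end{proof}

We call a radius $r$ \emph{regular} at $x$ if $r^s\Theta(x,r)=\nu(\cB_r(x))$. In this case $\nu(\cB_{2r}(x))\le2^n\nu(\cB_r(x))$. For any $r>0$, the supremum defining $\Theta(x,r)$ is attained at some $\hat r\ge r$, and $\hat r$ is regular. Since $\Theta(x,\tau)=(\tau/\hat r)^\alpha\Theta(x,\hat r)$ for $\tau\in[r,\hat r]$, Lemma~\ref{res:local}(i) yields
\begin{equation}\label{eq:regular}
|f_r(x)-f_{\hat r}(x)|\lesssim\Theta(x,\hat r).
\end{equation}

\subsection{A substitute for truncation}\label{subsec:stop}

Instead of truncating $f$, we stop its averages at the largest scale at which they leave a given interval.

\begin{lemma}[Stopping]\label{res:stop}
There exists $C_0=C_0(n,\alpha)\ge1$ with the following property. Let $f\in BV^\alpha(\R^n)$, $a<0<b$ and $\eps>0$. Let $\Sigma$ be the set of points $x$ such that $f_r(x)\notin(a,b)$ or $\Theta(x,r)\ge\eps$ for some $r>0$. There are a finite or countable family of balls $B_{r_i}(x_i)$, with $r_i\to0$ if it is infinite, numbers $c_i\in[a,b]$, and non-negative functions $\phi_i\in C^\infty_c(B_{2r_i}(x_i))$ adapted to these balls, such that:
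\begin{enumerate}
\item $\sum_i\phi_i\le1$, and on an open set $U\supset\Sigma$ the sum is locally finite and equal to $1$;
\item $\sum_ir_i^s\,\Theta(x_i,r_i)\lesssim[f]$;
\item $|f_{r_i}-c_i|+r_i|\nabla f_{r_i}|\le C_0\eps$ on $B_{3r_i}(x_i)$;
\item $c_i\in\{a,b\}$ unless $i\in H=\{i:\Theta(x_i,r_i)=\eps\}$, and $\sum_{i\in H}r_i^s\lesssim[f]/\eps$.
\end{enumerate}
Moreover, the series in
\[
\tilde f=f-\sum_i\phi_i(f-f_{r_i})
\]
converges absolutely in $BV^\alpha(\R^n)$, we have $[\tilde f]\lesssim[f]$, and $a-C_0\eps\le\tilde f\le b+C_0\eps$ a.e.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, let $r$ be the largest radius as in the definition of $\Sigma$. It exists because $f_r(x)$ and $\Theta(x,r)$ are continuous in $r$ and vanish as $r\to+\infty$. Then $c(x)=f_r(x)\in[a,b]$ and $\Theta(x,\tau)\le\eps$ for all $\tau\ge r$. Either $c(x)\in\{a,b\}$, or $\Theta(x,r)=\eps$ and consequently $\hat r=r$.

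In both cases~\eqref{eq:regular} gives $|f_{\hat r}(x)|+\Theta(x,\hat r)\gtrsim\min\{|a|,b,\eps\}$, so that
\begin{equation}\label{eq:size}
\int_{B_{\hat r}(x)}|f|\di y+\nu(\cB_{\hat r}(x))\gtrsim\min\{|a|,b,\eps\}\,\min\{\hat r^n,\hat r^s\}.
\end{equation}
In particular, the radii $\hat r$ are bounded. By the Besicovitch Covering Theorem, a subfamily $\cB_{r_i}(x_i)$ of the balls $\cB_{\hat r}(x)$ covers $\Sigma$ with bounded overlap. By~\eqref{eq:size}, only finitely many $r_i$ exceed any given positive number, so we can assume $r_1\ge r_2\ge\cdots$. Set $c_i=c(x_i)$. Since the radii are regular, (ii) holds, and then so does (iv). Point (iii) follows from~\eqref{eq:regular} and Lemma~\ref{res:local}(i).

Take $\psi_i\in C^\infty_c(B_{2r_i}(x_i))$ with $0\le\psi_i\le1$, $|\nabla\psi_i|\lesssim1/r_i$ and $\psi_i=1$ on $B_{3r_i/2}(x_i)$. Let $U$ be the union of the latter balls and let $\phi_i=\psi_i\prod_{j<i}(1-\psi_j)$. Then (i) is clear. By bounded overlap and comparison of volumes, for each $k\ge0$ a given point belongs to a bounded number of balls $B_{2r_j}(x_j)$ with $2^kr_i\le r_j<2^{k+1}r_i$. Hence $|\nabla\phi_i|\le\sum_{j\le i}|\nabla\psi_j|\lesssim1/r_i$.

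The convergence of the series and the bound on $[\tilde f]$ follow from (ii) and Lemma~\ref{res:local}. Finally, $\tilde f=(1-\sum_i\phi_i)f+\sum_i\phi_if_{r_i}$ and $a\le f\le b$ a.e.\ outside $\Sigma$, which gives the pointwise bounds.
\end{proof}

\subsection{Extension to the half-space}\label{subsec:ext}

Let $\HH=\R^n\times(0,+\infty)$, with points $X=(x,t)$, and let $\iint$ denote integration over $\HH$. The operators $\nabla$ and $\div$ act on $x$, a dot denotes $\partial_t$, and $\bn$, $\Div$, $\bD$ act on $X$. We set
\[
L=\bD+\frac\alpha t\,\partial_t,\qquad
P_t(x)=\frac{c_P\,t^\beta}{(t^2+|x|^2)^{\frac{n+\beta}2}},\qquad
Q_t(x)=\frac{c_Q\,t^{1+\alpha}}{(t^2+|x|^2)^{\frac{n+1+\alpha}2}}.
\]
These are the Poisson kernels of two conjugate equations in~\cite{CaS}. We choose $c_P,c_Q>0$ so that $\int Q_t\di x=1$ and the Fourier transforms of the kernels are $p(t|\xi|)$ and $q(t|\xi|)$, where
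\[
p(\tau)=c\,\tau^{\beta/2}K_{\beta/2}(\tau),\qquad q(\tau)=c\,\tau^{1-\beta/2}K_{1-\beta/2}(\tau)
\]
with the same constant $c$. Here $K_a$ is the modified Bessel function. From $(\tau^aK_a)'=-\tau^aK_{1-a}$ we get $q=-\tau^\alpha p'$ and $q'=-\tau^\alpha p$.

For $f\in L^\infty(\R^n)$, we call $u=Q_t*f$ and $V=(\nabla^\alpha P_t)*f$ the \emph{conjugate pair} of $f$. Since $\nabla^\alpha$ has symbol $i\xi|\xi|^{\alpha-1}$, the relations between $p$ and $q$ give
\begin{equation}\label{eq:CR}
\nabla u=-t^\alpha\dot V,\qquad\dot u=t^\alpha\div V,\qquad\partial_iV_j=\partial_jV_i.
\end{equation}
Consequently, $LV=0$ and $t\bD u=\alpha\dot u$. As $\nabla^\alpha$ maps $W^{1,1}$ to $L^1$, scaling gives
\begin{equation}\label{eq:bounds}
|u|+t|\bn u|+t^\alpha|V|+t^{1+\alpha}|\bn V|\lesssim\|f\|_{L^\infty}.
\end{equation}
If in addition $f\in BV^\alpha(\R^n)$, a cut-off argument shows that $V=P_t*D^\alpha f$. Since $t|\bn P_t|\lesssim P_t$, in this case
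\begin{equation}\label{eq:L1}
\|V\|_*+\|t\bn V\|_*\lesssim[f],\qquad\text{where }\|\Phi\|_*=\sup_{t>0}\int_{\R^n}|\Phi(x,t)|\di x.
\end{equation}

\begin{lemma}[Green potential of a divergence]\label{res:green}
Let $\mu\in\A$ and $m=P_t*\mu$. If $J\in C^\infty(\HH;\R^{n+1})$ and $\|J\|_*<+\infty$, then there is $Z\in C^\infty(\HH)$ such that $tLZ=\Div J$, $\|Z\|_*\lesssim\|J\|_*$ and
\[
\iint t^{2\alpha-1}\big(|Z|^3+Z^2m\big)\lesssim\iint t^{2\alpha-1}\big(|J|^3+|J|^2m\big).
\]
\end{lemma}

\begin{proof}
We have $tL(t^\beta z)=\Div(t^{1+\beta}\bn z)$. By~\cite{DW}, for a suitable $c>0$ and $Y=(y,\tau)\in\HH$, the function
\[
\Gamma(X,Y)=c\int_0^\pi\big(|x-y|^2+t^2+\tau^2-2t\tau\cos\theta\big)^{-\frac{n+\beta}2}\sin^\beta\theta\di\theta
\]
solves $\Div_X(t^{1+\beta}\bn_X\Gamma)=-\delta_Y$ in $\HH$. Differentiating under the integral sign, we find
\[
t^\beta|\bn_Y\Gamma|\lesssim t^\beta\int_0^\pi\big(|X-Y|^2+t\tau\theta^2\big)^{-\frac{n+1+\beta}2}\theta^\beta\di\theta\lesssim k_{t,\tau}(x-y),
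\]
where, with $T=t+\tau$,
\[
k_{t,\tau}(x)=\frac{t^\beta}{(|x|+|t-\tau|)^n(|x|+T)^{1+\beta}},\qquad
\|k_{t,\tau}\|_{L^1}\lesssim\kappa(t,\tau):=\frac{t^\beta}{T^{1+\beta}}\log\frac{2T}{|t-\tau|}.
\]
We define $Z(X)=t^\beta\iint\bn_Y\Gamma(X,Y)\cdot J(Y)\di Y$. Note that $\tau\kappa(t,\tau)=\kappa(t/\tau,1)$ and that
\begin{equation}\label{eq:young}
\int_0^{+\infty}\kappa(\lambda,1)\,\lambda^a(1+\lambda)^b\,\frac{\mathrm d\lambda}\lambda<+\infty\qquad\text{if }a,b\ge0\text{ and }a+b<1.
\end{equation}
The case $a=b=0$ gives $\|Z\|_*\lesssim\|J\|_*$. By Fubini's Theorem, $Z$ solves the equation in the sense of distributions, and it is smooth by elliptic regularity. The $L^3$ bound follows from Minkowski's inequality in $x$ and Young's inequality on $((0,+\infty),\mathrm dt/t)$, using~\eqref{eq:young} with $a=2\alpha/3$ and $b=0$.

For the weighted bound, we claim that
\begin{equation}\label{eq:kP}
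k_{t,\tau}*P_t\lesssim\kappa(t,\tau)\,P_T\le\kappa(t,\tau)\,(T/\tau)^\beta P_\tau.
\end{equation}
On the set $\{|x|+|t-\tau|\ge T/2\}$ we have $k_{t,\tau}\lesssim\kappa P_T$. Moreover $P_T*P_t\lesssim P_T$, as one sees by splitting $\int P_T(x-y)P_t(y)\di y$ at $|y|=(|x|+T)/2$. The complementary set is contained in $B_T$, and it is empty unless $t\ge T/4$. In that case $P_t(x-y)\lesssim P_T(x)$ for $y\in B_T$. This proves~\eqref{eq:kP}. The Cauchy--Schwarz inequality now gives
\[
\int_{\R^n}\big(k_{t,\tau}*|J(\cdot,\tau)|\big)^2m(\cdot,t)\di x\lesssim\kappa(t,\tau)^2\,(T/\tau)^\beta\int_{\R^n}|J(\cdot,\tau)|^2m(\cdot,\tau)\di x.
\]
We conclude as before, using~\eqref{eq:young} with $a=\alpha$ and $b=\beta/2$.
\end{proof}

We also need Kato's inequality. For a smooth vector-valued function $\xi$ on $\HH$, let $\delta_\xi=|\xi|\,|\bn(\xi/|\xi|)|$. This quantity, and all quotients by $|\xi|$, are set equal to $0$ where $\xi=0$. Computing $L\sqrt{\eps^2+|\xi|^2}$ and letting $\eps\to0^+$, we obtain
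\begin{equation}\label{eq:kato}
L|\xi|\ge\frac{\delta_\xi^2}{|\xi|}+\frac{\xi}{|\xi|}\cdot L\xi
\end{equation}
in the sense of distributions. Writing $\xi=|\xi|\,(\xi/|\xi|)$, we also see that
\begin{equation}\label{eq:wedge}
|\xi_i\bn\xi_j-\xi_j\bn\xi_i|\le(|\xi_i|+|\xi_j|)\,\delta_\xi\qquad\text{for all }i,j.
\end{equation}

\subsection{The energy estimate}\label{subsec:energy}

The next result contains~\eqref{eq:square}.

\begin{proposition}[Energy estimate]\label{res:energy}
If $f\in BV^\alpha(\R^n)$, $\|f\|_{L^\infty}\le1$ and $\mu\in\A$, then
\[
\sup_{\eps>0}\int_{\R^n}f_\eps^2\di\mu+\iint t^{2\alpha-1}|P_t*D^\alpha f|^3\lesssim[f].
\]
\end{proposition}

\begin{proof}
Write $\mu=\div^\alpha F$ with $\|F\|_{L^\infty}\le1$. By lower semicontinuity, we can replace $f$ and $F$ by mollifications and prove the estimate with $f$ in place of $f_\eps$. Thus $D^\alpha f$ and $\mu$ have bounded Lipschitz densities. The proof has six steps.

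\smallskip
\textit{Step 1: setting}.
Let $(u,V)$ be the conjugate pair of $f$, and let $(G_i,V^i)$ be that of $F_i$. We set $N=[f]$ and
\[
v=|V|,\qquad m=\sum_iV^i_i=P_t*\mu\ge0,\qquad\Omega_{ji}=t^\alpha(V^i_j-V^j_i).
\]
The two expressions for $m$ agree because the cut-offs $\eta(|\cdot|/R)P_t$ converge to $P_t$ both monotonically and in $W^{1,1}$. We have $Lm=0$, the matrix $\Omega$ is antisymmetric, and~\eqref{eq:bounds} gives
\begin{equation}\label{eq:bounds2}
|G|+|\Omega|+t^\alpha m+t^{1+\alpha}|\bn m|\lesssim1.
\end{equation}
By~\eqref{eq:CR}, for every smooth field $Y$ with $\partial_iY_j=\partial_jY_i$ we have
\begin{equation}\label{eq:G}
\div G=-t^\alpha\dot m,\qquad\dot G\cdot Y=t^\alpha Y\cdot\nabla m+\div(\Omega Y).
\end{equation}
For $w\in\{v,m\}$, we define
\[
e_w=t^{2\alpha-1}v^2w,\qquad b_w=t^\alpha(w\div V-V\cdot\nabla w),
\]
and we let
\[
\E=\iint(e_v+e_m),\qquad\mathcal R=N+N^{1/4}\E^{3/4}.
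\]
Since $t^\alpha(v+m)\lesssim1$, $\|v\|_*\lesssim N$ and $v\le C_f\min\{1,t^{-n}\}$, the energy $\E$ is finite.

\smallskip
\textit{Step 2: negligible terms}.
For $R\ge2$, let $\zeta_R=\eta(|x|/R)\,(\eta(t/R)-\eta(Rt))\in C^\infty_c(\HH)$. Then $0\le\zeta_R\le1$, $\zeta_R\to1$ pointwise and
\begin{equation}\label{eq:zeta}
|\bn\zeta_R|+t|\bD\zeta_R|\lesssim R\,\chi_{\{t<2/R\}}+R^{-1}\chi_{\{t<2R\}}.
\end{equation}
For distributions $a,a'$ on $\HH$, we write $a\equiv a'$ if $\limsup_{R\to+\infty}|\langle a-a',\zeta_R\rangle|\lesssim\mathcal R$. We have
\begin{equation}\label{eq:adjoint}
\langle tL\Phi,\zeta\rangle=\iint\Phi\,\big(t\bD\zeta+(2-\alpha)\dot\zeta\big)\qquad\text{for all }\zeta\in C^\infty_c(\HH).
\end{equation}
Hence~\eqref{eq:zeta} gives
\begin{equation}\label{eq:flux}
|\langle tL\Phi,\zeta_R\rangle|\lesssim\|\Phi\|_*,\qquad|\langle\Div A,\zeta_R\rangle|\lesssim\|A\|_*.
\end{equation}
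Let $\delta=\delta_{(V,m)}$. We will discard terms according to three rules.
\begin{enumerate}[label=(R\arabic*),leftmargin=8ex]
\item $\Div A\equiv0$ if $\|A\|_*\lesssim N$, and in particular if $|A|\lesssim v+t|\bn V|$.
\item $a\,tLw\equiv0$ if $w\in\{v,m\}$ and $a$ is continuous with $|a|\lesssim1$.
\item $a\equiv0$ if $|a|\lesssim t^\alpha v\,\delta$.
\end{enumerate}
Rule (R1) follows from~\eqref{eq:flux} and~\eqref{eq:L1}. Rule (R2) holds because $Lm=0$ and, by~\eqref{eq:kato} and~\eqref{eq:flux}, $tLv$ is a non-negative measure of mass $\lesssim N$. For (R3), we apply~\eqref{eq:kato} and~\eqref{eq:flux} to $\Phi=|(V,m)|-m$, which satisfies $0\le\Phi\le v$, and get
\begin{equation}\label{eq:delta}
\iint\frac{t\,\delta^2}{v+m}\lesssim N.
\end{equation}
Therefore $\iint t^\alpha v\,\delta\lesssim(N\E)^{1/2}\le\mathcal R$. Below, the hypotheses of the rules are checked by means of~\eqref{eq:bounds}, \eqref{eq:bounds2} and~\eqref{eq:wedge}.

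The field $W=V\div V-\frac12\nabla v^2$ has components $W_i=\sum_j(V_i\partial_jV_j-V_j\partial_jV_i)$. Thus
\begin{equation}\label{eq:W}
|W|\lesssim v\,\delta,\qquad\div W=(\div V)^2-|\nabla V|^2,\qquad b_v=t^\alpha\,W\cdot V/v.
\end{equation}

Finally, let $I=\|P_1\|_{L^1}\int f^2\di\mu$. We claim that, as $R\to+\infty$,
\begin{equation}\label{eq:trace}
\langle-\partial_t(u^2m),\zeta_R\rangle\to I,\qquad\langle tL(u^2m),\zeta_R\rangle\to\beta I,\qquad\langle\div(t^{-\alpha}u^2G),\zeta_R\rangle\to0.
\end{equation}
The terms in which $\eta(|x|/R)$ or $\eta(t/R)$ is differentiated are bounded by a multiple of $R^{-1}\iint_{\{t<2R\}}t^{-\alpha}|u|\lesssim R^{-\alpha}\|f\|_{L^1}$. For the other terms, note that $u(\cdot,t)\to f$ in $L^2$ and $m(\cdot,t)\to\|P_1\|_{L^1}\mu$ uniformly as $t\to0^+$. The claim follows because $\theta(t)=1-\eta(Rt)$ satisfies $\int\dot\theta\di t=1$ and $\int(t\ddot\theta+(2-\alpha)\dot\theta)\di t=\beta$.

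\smallskip
\textit{Step 3: first computation of $I$}.
By~\eqref{eq:G}, \eqref{eq:trace}, \eqref{eq:CR} and (R1),
\[
-u^2\dot m=t^{-\alpha}u^2\div G\equiv2u\,G\cdot\dot V\equiv-2\dot u\,G\cdot V-2u\,\dot G\cdot V.
\]
By (R3) and (R1),
\[
\dot u\,G\cdot V=t^\alpha G\cdot\big(W+\tfrac12\nabla v^2\big)\equiv\tfrac12t^{2\alpha}v^2\dot m.
\]
By~\eqref{eq:G} with $Y=V$ and (R1),
\[
u\,\dot G\cdot V\equiv-t^\alpha m\div(uV)-\Omega V\cdot\nabla u=-mu\dot u+t^{2\alpha}m\,V\cdot\dot V+t^\alpha\,\Omega V\cdot\dot V.
\]
Since $\Omega$ is antisymmetric, (R3) applies to the last term. Adding up, we get
\[
-\partial_t(u^2m)=-2mu\dot u-u^2\dot m\equiv-t^{2\alpha}\partial_t(v^2m)\equiv2\alpha\,e_m.
\]
By~\eqref{eq:trace}, this means that
\begin{equation}\label{eq:first}
\Big|I-2\alpha\iint e_m\Big|\lesssim\mathcal R.
\end{equation}

\smallskip
\textit{Step 4: second computation of $I$}.
We prove that, for $w\in\{v,m\}$,
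\begin{equation}\label{eq:second}
tL(u^2w)\equiv\frac{2\alpha\beta}3\,e_w-2u\,b_w.
\end{equation}
In both cases $w$ is locally Lipschitz and $t^\alpha w+t^{1+\alpha}|\bn w|\lesssim1$.

The quantity $t^{2\alpha}V\cdot(w\dot V-V\dot w)$ vanishes if $w=v$, and satisfies (R3) if $w=m$. Moreover, $\partial_t(t^{2\alpha}v^2w)\equiv0$ by (R1). Hence
\begin{equation}\label{eq:third}
t^{2\alpha}w\,V\cdot\dot V\equiv t^{2\alpha}v^2\dot w\equiv-\frac{2\alpha}3\,e_w.
\end{equation}

Next, by~\eqref{eq:CR}, \eqref{eq:W} and $L(v^2)=2|\bn V|^2$,
\[
tw|\bn u|^2=t^{1+2\alpha}w\,\big(\tfrac12L(v^2)+\div W\big).
\]
The term containing $W$ is negligible by (R1) and (R3). With $a=t^{1+\alpha}w$, rule (R1) gives
\[
t^\alpha\big(aL(v^2)-v^2La\big)=\Div\big(t^\alpha(a\bn v^2-v^2\bn a)\big)\equiv0.
\]
Since $La=t^{1+\alpha}Lw+2(1+\alpha)(t^\alpha\dot w+\alpha t^{\alpha-1}w)$, rule (R2) and~\eqref{eq:third} yield
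\begin{equation}\label{eq:dirichlet}
tw|\bn u|^2\equiv(1+\alpha)\big(t^{2\alpha}v^2\dot w+\alpha e_w\big)\equiv\frac{\alpha(1+\alpha)}3\,e_w.
\end{equation}

Furthermore, by~\eqref{eq:CR}, (R1) and~\eqref{eq:third},
\begin{equation}\label{eq:cross}
2wu\dot u=u\,b_w+t^\alpha u\div(wV)\equiv u\,b_w+t^{2\alpha}w\,V\cdot\dot V\equiv u\,b_w-\frac{2\alpha}3\,e_w.
\end{equation}
Finally, $t\bD u=\alpha\dot u$ gives the identity
\[
tL(u^2w)=u^2\,tLw+4\Div(tuw\bn u)-2tw|\bn u|^2-4wu\dot u.
\]
Its first two terms are negligible by (R2) and (R1), so~\eqref{eq:second} follows from~\eqref{eq:dirichlet} and~\eqref{eq:cross}.

\smallskip
\textit{Step 5: $u\,b_w\equiv0$}.
For $w=v$, this follows from~\eqref{eq:W} and (R3). For $w=m$, we only know that $|b_m|\lesssim t^\alpha(v+m)\delta$, which is not enough. We use the field $F$ once more, to write $b_m$ as a divergence. Let $Y=t\dot V-\beta V$ and
\[
J=\big(tG\div V-\Omega Y-\alpha t^\alpha mV,\ G\cdot Y\big)+tm\bn u.
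\]
Since $LV=0$, we have $\dot Y=-t\nabla\div V$. Hence~\eqref{eq:G} and~\eqref{eq:CR} give
\begin{align*}
\partial_t(G\cdot Y)+\div(tG\div V-\Omega Y)&=t^\alpha Y\cdot\nabla m-t^{1+\alpha}\dot m\div V\\
&=-t\,\bn u\cdot\bn m-\beta t^\alpha V\cdot\nabla m.
\end{align*}
On the other hand, $\Div(tm\bn u)=t\,\bn u\cdot\bn m+(1+\alpha)t^\alpha m\div V$. It follows that $\Div J=b_m$.

We have $|J|\lesssim v+t|\bn V|$. By the interior estimates for $LV=0$, $|J(X)|$ is bounded by a multiple of the mean of $v$ over the ball with center $X$ and radius $t/2$. On this ball $m$ is comparable to $m(X)$. Therefore $\iint t^{2\alpha-1}(|J|^3+|J|^2m)\lesssim\E$. Lemma~\ref{res:green} provides $Z$ such that, with $\xi=(V,m,Z)$,
\begin{equation}\label{eq:Z}
tLZ=b_m,\qquad\|Z\|_*\lesssim N,\qquad\iint t^{2\alpha-1}(v+|Z|)^2|\xi|\lesssim\E.
\end{equation}

We apply~\eqref{eq:kato} and~\eqref{eq:flux} to $\Phi=|\xi|-m$, which satisfies $0\le\Phi\le v+|Z|$. By~\eqref{eq:delta} and~\eqref{eq:Z}, we get
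\[
\iint\frac{t\,\delta_\xi^2}{|\xi|}\lesssim N+\iint\frac{|Z||b_m|}{|\xi|}\lesssim N+\iint t^\alpha|Z|\,\delta\lesssim N+(N\E)^{1/2}.
\]
Together with~\eqref{eq:wedge} and~\eqref{eq:Z}, this gives
\begin{equation}\label{eq:ZV}
\iint t^\alpha|Z\div V-V\cdot\nabla Z|\lesssim\iint t^\alpha(v+|Z|)\,\delta_\xi\lesssim\E^{1/2}\big(N+(N\E)^{1/2}\big)^{1/2}\lesssim\mathcal R.
\end{equation}

Now we use~\eqref{eq:adjoint} with $\Phi=Z$ and $\zeta=u\zeta_R$. The terms in which $\zeta_R$ is differentiated are $\lesssim N$ by~\eqref{eq:zeta} and~\eqref{eq:bounds}, while $t\bD u+(2-\alpha)\dot u=2\dot u$. Thus, by (R1) and~\eqref{eq:ZV},
\[
u\,b_m\equiv2Z\dot u=\div(t^\alpha ZV)+t^\alpha(Z\div V-V\cdot\nabla Z)\equiv0.
\]

\smallskip
\textit{Step 6: conclusion}.
For $w=v$, the left-hand side of~\eqref{eq:second} is negligible by~\eqref{eq:flux}, so that $\iint e_v\lesssim\mathcal R$. For $w=m$, \eqref{eq:second} and~\eqref{eq:trace} give
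\[
\Big|I-\frac{2\alpha}3\iint e_m\Big|\lesssim\mathcal R.
\]
Comparing with~\eqref{eq:first}, we obtain $I+\E\lesssim N+N^{1/4}\E^{3/4}$. Since $\E$ is finite, Young's inequality gives $I+\E\lesssim N$.
\end{proof}

\subsection{Proof of Theorem~\ref{res:weak}}\label{subsec:weak}

Fix $\mu\in\A$ and let $f^\sharp=\sup_{r>0}|f_r|$. By Lemma~\ref{res:local}(ii), $Mf\lesssim f^\sharp+\Theta^\sharp$. The Vitali Covering Lemma and the bound $\mu(B_r(x))\lesssim r^s$ give
\begin{equation}\label{eq:theta}
\mu(\{\Theta^\sharp>\lambda\})\lesssim[f]/\lambda.
\end{equation}
It remains to prove that
\begin{equation}\label{eq:sharp}
\mu(\{f^\sharp>\lambda\})\lesssim[f]/\lambda.
\end{equation}
Since $f^\sharp\le\liminf_{\delta\to0^+}(f_\delta)^\sharp$, we may assume that $f$ is bounded.

We apply Lemma~\ref{res:stop} with $a=-3$, $b=1$ and $C_0\eps=1/2$. The set $A=\{f^\sharp\le2,\ \sup_rf_r>1\}$ is contained in $\Sigma$. Let $x\in A$ lie in none of the balls $B_{2r_i}(x_i)$ with $i\in H$. If $\phi_i(x)\ne0$, then $c_i\in\{-3,1\}$ and $|f_{r_i}(x)-c_i|\le1/2$, which forces $c_i=1$. Hence $\tilde f(x)\ge1/2$. The function $\tilde f$ is continuous on $U$, and $|\tilde f|\le4$. By Fatou's Lemma and Proposition~\ref{res:energy},
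\[
\mu(A)\lesssim\sum_{i\in H}r_i^s+\liminf_{\delta\to0^+}\int_{\R^n}(\tilde f_\delta)^2\di\mu\lesssim[f].
\]
Applying this to $\pm2^{-k}f/\lambda$, we get $\mu(\{2^k\lambda<f^\sharp\le2^{k+1}\lambda\})\lesssim2^{-k}[f]/\lambda$. The sum over $k\ge0$ gives~\eqref{eq:sharp}, and Lemma~\ref{res:dual} concludes the proof.\qed

\subsection{Proof of Theorem~\ref{res:lebesgue}(i)}

Smooth functions are not dense in $BV^\alpha(\R^n)$, so the points where $D^\alpha f$ is singular need a separate argument.

\begin{lemma}[Lebesgue points for the variation measure]\label{res:own}
If $f\in BV^\alpha(\R^n)\cap L^\infty(\R^n)$, then $|D^\alpha f|(S_f)=0$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{L^\infty}\le1$, write $D^\alpha f=e\,\nu$ with $|e|=1$, and let $V=P_t*D^\alpha f$.

\smallskip
\textit{Step 1: $\Theta(x,r)\to0$ as $r\to0^+$ for $\nu$-a.e.\ $x$}.
By Proposition~\ref{res:energy}, $\sigma=\chi_{\HH}\,t^{2\alpha-1}|V|^3\Leb{n+1}$ is a finite measure on $\R^{n+1}$. It does not charge $\{t=0\}$, so its $s$-dimensional density vanishes at $(x,0)$ for $\Haus s$-a.e.\ $x$, see~\cite[Th.~2.56]{AFP}. This holds for $\nu$-a.e.\ $x$ as well, since $\nu\ll\Haus s$ for $f\in BV^{\alpha,\infty}(\R^n)$ by~\cite[Th.~1]{CSS}.

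At such points $t^\alpha V(x,t)\to0$. Indeed, if $t^\alpha|V(x,t)|\ge c>0$, then~\eqref{eq:bounds} shows that the ball with center $(x,t)$ and radius $t/2$ has $\sigma$-measure at least $c't^s$, with $c'>0$ independent of $t$.

For $\nu$-a.e.\ $x$ there is also $r_0>0$ such that $e(x)\cdot D^\alpha f(B_r(x))\ge\frac12\nu(B_r(x))$ for $r\le r_0$. As $P_t\chi_{B_{r_0}}$ is radially non-increasing, for $t<r_0$ we deduce that
\[
t^{-s}\nu(\cB_t(x))\lesssim t^\alpha|V(x,t)|+t\,r_0^{-n-\beta}[f].
\]
Hence $t^{-s}\nu(\cB_t(x))\to0$, and the claim follows.

\smallskip
\textit{Step 2: convergence of the averages}.
Along a sequence $\eps\to0^+$, the measures $f_\eps\nabla^\alpha f_\eps\,\Leb n$ converge weakly to $h\,\nu$, for some $h\in L^\infty(\nu;\R^n)$. Let $\phi\in C^\infty_c(\R^n)$, $c\in\R$ and $g=f_\eps-c$. Then $\int\phi g\,\nabla^\alpha g\di y=-\int g\,\nabla^\alpha(\phi g)\di y$, and so $2\int\phi g\,\nabla^\alpha g\di y=-\int g\,T_\phi g\di y$ by~\eqref{eq:leibniz}. In the limit,
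\begin{equation}\label{eq:antisym}
2\int_{\R^n}\phi\,(h-c\,e)\di\nu=-\int_{\R^n}(f-c)\,T_\phi(f-c)\di y.
\end{equation}

Since $\Leb n(S_f)=0$, we have $r^{-n}\nu(B_r(x))\to+\infty$ for $\nu$-a.e.\ $x\in S_f$. Fix a point $x$ which has this property, satisfies Step~1, and is a Lebesgue point of $e$ and $h$ with respect to $\nu$. It suffices to show that $x\notin S_f$.

Take $\phi=\eta(|\cdot-x|/r)$ and $c=f_r(x)$. The right-hand side of~\eqref{eq:antisym} is bounded by a multiple of
\[
r^{-\alpha}\int_{B_{3r}(x)}|f-c|^2\di y+r^{-\alpha}\int_{B_{2r}(x)}|f-c|\di y\int_{\{|z|>3\}}\frac{|f(x+rz)-c|}{|z|^{n+\alpha}}\di z.
\]
By Lemma~\ref{res:local}, the first term is $\lesssim r^s\Theta(x,r)^q$, and $\fint_{B_{kr}(x)}|f-c|\di y\lesssim k^\alpha\Theta(x,r)$ for $k\ge1$. Since $f$ is bounded, the integral in $z$ tends to $0$ as $r\to0^+$. The whole expression is therefore $o(r^s\Theta(x,r))$.

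If $r$ is regular, then $r^s\Theta(x,r)\le\int\phi\di\nu\le\nu(\cB_{2r}(x))\le2^nr^s\Theta(x,r)$. Dividing~\eqref{eq:antisym} by $\int\phi\di\nu$, we find that $f_r(x)\to h(x)\cdot e(x)$ as $r\to0^+$ along regular radii. For arbitrary $r\to0^+$ we have $\hat r\to0$, because $r^{-n}\nu(B_r(x))\to+\infty$. By~\eqref{eq:regular}, $f_r(x)$ converges as $r\to0^+$. Lemma~\ref{res:local}(ii) now shows that $x$ is a Lebesgue point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:lebesgue}(i)]
After multiplication by a cut-off function, we can assume that $f\in BV^\alpha(\R^n)$.

\smallskip
\textit{Step 1: if $B$ is a Borel set and $\nu(B)=0$, then $\Capa_\alpha(B\cap S_f)=0$}.
We may take $B$ compact. Let $\psi\in C^\infty_c(\R^n)$ satisfy $0\le\psi\le1$ and $\psi=1$ near $B$, and let $g=\psi(f-f_\eps)$. By~\eqref{eq:leibniz} and~\eqref{eq:commutator}, $\limsup_{\eps\to0^+}[g]\le2\int\psi\di\nu$, so $[g]$ can be made arbitrarily small. Since $f-g$ is smooth near $B$,
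\[
\omega(x):=\inf_{c\in\R}\limsup_{r\to0^+}\fint_{B_r(x)}|f-c|\di y\le Mg(x)\qquad\text{for }x\in B.
\]
By Theorem~\ref{res:weak}, $\Capa_\alpha(B\cap\{\omega>\lambda\})=0$ for all $\lambda>0$. It remains to note that $S_f=\{\omega>0\}$.

In view of Lemma~\ref{res:own}, this proves the result for bounded $f$.

\smallskip
\textit{Step 2: unbounded functions}.
By~\eqref{eq:theta} and~\eqref{eq:sharp}, it is enough to show that $B=S_f\cap\{f^\sharp+\Theta^\sharp\le\lambda\}$ has zero capacity for each $\lambda>0$. We apply Lemma~\ref{res:stop} with $\eps=4^n\lambda$ and $b=-a=2\lambda+C_0\eps$. On $B_{2r_i}(x_i)$ we have $\Theta^\sharp\ge3^{-s}\eps>\lambda$ if $i\in H$, and $f^\sharp\ge2\lambda$ otherwise. Hence all the $\phi_i$ vanish on $B$.

As $\Leb n(B)=0$, formula~\eqref{eq:leibniz} gives $|D^\alpha(f-\tilde f)|(B)=0$. By Step~1, both $B\cap S_{f-\tilde f}$ and $S_{\tilde f}$ have zero capacity, and these two sets cover $B$.
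\end{proof}

\subsection{Proofs of Theorem~\ref{res:lebesgue}(ii) and Theorem~\ref{res:gg}}

Both results rely on the fact that, for a set of zero capacity, the competitors can be chosen bounded.

\begin{lemma}[Peak functions]\label{res:peak}
Let $K$ be compact with $\Capa_\alpha(K)=0$, let $O\supset K$ be open and let $\theta>0$. There is $h\in C^\infty_c(O)$ with $0\le h\le1$, $h\ge1-\theta$ on $K$ and $[h]\le\theta$.
\end{lemma}

\begin{proof}
Fix $\psi\in C^\infty_c(O)$ with $\chi_K\le\psi\le1$, and $\eps>0$ with $2C_0\eps\le\min\{\theta,1\}$. Given $f\in C^\infty_c(\R^n)$ with $f\ge2\chi_K$, we apply Lemma~\ref{res:stop} with $b=-a=1$. Then $K\subset\Sigma$ and, since $f\ge0$, $c_i=1$ for $i\notin H$. The function
\[
g=\tilde f+\sum_{i\in H}\phi_i(1-f_{r_i})=\Big(1-\sum_i\phi_i\Big)f+\sum_{i\notin H}\phi_if_{r_i}+\sum_{i\in H}\phi_i
\]
satisfies $0\le g\le1+C_0\eps$, $g\ge1-C_0\eps$ on $U$, and $[g]\lesssim[f]+\sum_{i\in H}r_i^s\lesssim[f]/\eps$. For small $\delta>0$, the function $h=\psi g_\delta/(1+C_0\eps)$ has the required pointwise bounds. By~\eqref{eq:mult}, $[h]\le C_\psi[f]/\eps$, and $[f]$ can be taken arbitrarily small.
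\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:lebesgue}(ii)]
Let $\tau_k=0$ for even $k$ and $\tau_k=1$ for odd $k$. Starting from $g^0=0$ and $r_0=1$, we define
\[
g^k=g^{k-1}+h^k(\tau_k-g^{k-1})\in C^\infty_c(\R^n),
\]
with $h^k$ given by Lemma~\ref{res:peak}. By~\eqref{eq:mult} and $\Leb n(K)=0$, we can arrange that
\[
h^k\ge\tfrac78\text{ on }K,\qquad[g^k-g^{k-1}]\le2^{-k},\qquad\Leb n(\supp h^k)\le2^{-k-3}\Leb n(B_{r_{k-1}}).
\]
Then $0\le g^k\le1$ and $|g^k-\tau_k|\le\frac18$ on $K$. We choose $r_k\le r_{k-1}/2$ so that $|g^k-\tau_k|\le\frac14$ on $K^{r_k}$.

The functions $g^k$ converge in $BV^\alpha(\R^n)$ to some $f$ with $0\le f\le1$ and $|D^\alpha f|\ll\Leb n$, and $\|f-g^k\|_{L^1}\le\frac18\Leb n(B_{r_k})$. Thus $|\fint_{B_{r_k}(x)}f\di y-\tau_k|\le\frac38$ for all $x\in K$ and $k\ge1$, so the averages do not converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:gg}]
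Let $\mu=\div^\alpha F$ and let $K\subset S_g$ be compact. By Theorem~\ref{res:lebesgue}(i) and Lemma~\ref{res:peak}, there are test functions $0\le h^k\le1$ with $h^k\to\chi_K$ pointwise and $[h^k]\to0$. Hence $\mu(K)=\lim_k\int h^k\di\mu=0$. Since $K$ is arbitrary, $|\mu|(S_g)=0$, and $g_\eps\to g^\star$ $|\mu|$-a.e.\ for any choice of the mollifier.

For $\phi\in C^\infty_c(\R^n)$, formulas~\eqref{eq:leibniz} and~\eqref{eq:commutator} and dominated convergence now give
\begin{equation}\label{eq:pairing}
\lim_{\eps\to0^+}\int_{\R^n}\phi\,F\cdot\nabla^\alpha g_\eps\di x=-\int_{\R^n}\phi\,g^\star\di\mu-\int_{\R^n}F\cdot T_\phi g\di x.
\end{equation}
Since $|F\cdot\nabla^\alpha g_\eps|\le\|F\|_{L^\infty}\,\rho_\eps*|D^\alpha g|$, the pairing exists and satisfies the stated bound. Finally, for $\phi=\eta(|\cdot|/R)$ we have $\|T_\phi g\|_{L^1}\lesssim R^{-\alpha}\|g\|_{L^1}$. The Gauss--Green formula follows by letting $R\to+\infty$ in~\eqref{eq:pairing}.
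\end{proof}

\subsection{Proof of Theorem~\ref{res:painleve}}\label{subsec:painleve}

If $h\in C^\infty_c(\R^n)$ and $h\ge1$ on $K$, then $K\subset\{Mh>1/2\}$. Theorem~\ref{res:weak} and Lemma~\ref{res:dual} thus give $\Capa_\alpha(K)\lesssim\gamma^+_\alpha(K)$. Clearly
\[
\gamma_\alpha^+(K)\le\gamma_\alpha(K)\le\Lambda(K):=\inf\{[h]:h\in C^\infty_c(\R^n),\ h=1\text{ near }K\}.
\]
We prove that $\Lambda(K)\lesssim\Capa_\alpha(K)$. Fix $\delta,R>0$ and let $A$ be the supremum of $\Lambda(K)/\Capa_\alpha(K^\delta)$ over all non-empty compact sets $K\subset B_R$. Note that $A\le\Lambda(\cB_R)/\Capa_\alpha(\cB_\delta)<+\infty$.

Given such a set $K$, take $f\in C^\infty_c(\R^n)$ with $f\ge2\chi_{K^\delta}$ and $[f]\le3\Capa_\alpha(K^\delta)$. We apply Lemma~\ref{res:stop} with $b=-a=1$ and with $\eps\le1/(2C_0)$ to be chosen. As before, $K\subset\Sigma$ and $c_i=1$ for $i\notin H$. Let $\mathcal I$ be the set of indices for which $K_i=K\cap\cB_{2r_i}(x_i)$ is non-empty.

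If $i\in\mathcal I$, then $r_i>\delta$, because $f_{r_i}\le3/2$ on $K_i$, while $f_r\ge2$ on $K$ for $r\le\delta$. Hence $\mathcal I$ is finite and $K_i^\delta\subset K^\delta\cap B_{3r_i}(x_i)$, so that $f-f_{r_i}\ge1/2$ on $K_i^\delta$. We apply Theorem~\ref{res:weak} to $\phi(f-f_{r_i})$, where $\phi$ is adapted to $B_{r_i}(x_i)$ and equals $1$ on $B_{3r_i}(x_i)$. By Lemma~\ref{res:local}(iii) and Lemma~\ref{res:stop}(ii),
\begin{equation}\label{eq:pieces}
\sum_{i\in\mathcal I}\Capa_\alpha(K_i^\delta)\lesssim\sum_ir_i^s\,\Theta(x_i,r_i)\lesssim[f],
\end{equation}
with constants independent of $\eps$.

Let $h_i\in C^\infty_c(\R^n)$ equal $1$ near $K_i$, and set
\[
h=f-\sum_{i\in\mathcal I}\phi_i(f-f_{r_i})+\sum_{i\in\mathcal I\cap H}\phi_i(1-f_{r_i})+\sum_{i\in\mathcal I\setminus H}\phi_i(1-f_{r_i})\,h_i.
\]
Near $K$ we have $\sum_{i\in\mathcal I}\phi_i=1$ and $\phi_ih_i=\phi_i$, and so $h=1$ there. For $i\notin H$, the function $\phi_i(1-f_{r_i})/\eps$ is adapted to $B_{r_i}(x_i)$. Hence~\eqref{eq:mult} gives $[h]\lesssim[f]/\eps+\eps\sum_i[h_i]$. Taking the infimum over the $h_i$ and using~\eqref{eq:pieces}, we get
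\[
\Lambda(K)\lesssim\frac{[f]}\eps+\eps A\sum_{i\in\mathcal I}\Capa_\alpha(K_i^\delta)\lesssim\Big(\frac1\eps+\eps A\Big)\Capa_\alpha(K^\delta).
\]
Thus $A\lesssim\eps^{-1}+\eps A$, and a small $\eps=\eps_{n,\alpha}$ gives $A\lesssim1$. By the definition of the capacity, $\Capa_\alpha(K^\delta)\to\Capa_\alpha(K)$ as $\delta\to0^+$. This proves that $\Lambda(K)\lesssim\Capa_\alpha(K)$.

The semiadditivity of $\gamma_\alpha$ now follows from the countable subadditivity of $\Capa_\alpha$. If $\Capa_\alpha(K)>0$, then $\gamma_\alpha(K)>0$ and $K$ is not removable. Conversely, let $\Capa_\alpha(K)=0$, let $\div^\alpha F=0$ in $O\setminus K$, and let $\phi\in C^\infty_c(O)$. For every test function $h$ equal to $1$ near $K$, \eqref{eq:mult} gives
\[
|\langle\div^\alpha F,\phi\rangle|=|\langle\div^\alpha F,\phi h\rangle|\le C_\phi\|F\|_{L^\infty}[h].
\]
Since $\Lambda(K)=0$, we conclude that $\div^\alpha F=0$ in $O$.\qed

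\section{Examples}\label{sec:examples}

For $\kappa\in(0,\frac12)$, let $C_\kappa\subset[0,1]$ be the Cantor set obtained by replacing, at each step, every interval with its two end subintervals of relative length $\kappa$. Both sets below carry a measure giving mass comparable to $r^s$ to small balls centered on the set. In particular, they have positive and finite $\Haus s$ measure.

\subsection{Example for point (iii) of Theorem~\ref{res:lebesgue}}

\begin{example}[A Cantor family of hyperplanes]
Let $\kappa=2^{-1/\beta}$ and $K=C_\kappa\times[0,1]^{n-1}$. We claim that $\Capa_\alpha(K)=0$.

Let $\sigma$ be the natural probability measure on $C_\kappa$, let $\psi\in C^\infty_c(\R^n)$ equal $1$ near $[0,1]^n$, and set $u(x)=\psi(x)\,\sigma((-\infty,x_1])$. Since $u\in BV(\R^n)$, \cite[Lem.~3.28]{CS19} shows that $f=(-\Delta)^{\beta/2}u$ belongs to $BV^\alpha(\R^n)$, with $D^\alpha f=Du$. Hence
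\[
r^\alpha|\rho_r*D^\alpha f|(x)\gtrsim1\qquad\text{for }x\in K\text{ and small }r>0.
\]
On the other hand, $r^\alpha\rho_r*D^\alpha f=r^{-n}(\nabla^\alpha\rho)(\cdot/r)*f$. This tends to $0$ at every Lebesgue point of $f$, because $\nabla^\alpha\rho$ is odd and $|\nabla^\alpha\rho|\lesssim(1+|\cdot|)^{-n-\alpha}$. Thus $K\subset S_f$, and the claim follows from Theorem~\ref{res:lebesgue}(i).
\end{example}

\subsection{A non-removable set of finite measure}

\begin{example}[Cantor dust]\label{exa:dust}
Let $n\ge2$, $\kappa=2^{-n/s}$ and $K=(C_\kappa)^n$, with its natural probability measure $\mu$. We claim that
\begin{equation}\label{eq:dust}
\int_K|h|\di\mu\lesssim[h]\qquad\text{for all }h\in C^\infty_c(\R^n).
\end{equation}
Consequently, $\mu=\div^\alpha F$ for some $F\in\DM^{\alpha,\infty}(\R^n)$, and $\Capa_\alpha(K)>0$.

Let $u=I_\beta h$, so that $\nabla u=\nabla^\alpha h$ and $h=(-\Delta)^{\beta/2}u$. Let $\tau=(1-2\kappa)/4$. For a cube $Q$ of the construction, with side $\ell_Q$, let $Q^*$ be the open concentric cube of side $(1+4\tau)\ell_Q$, and $Q^\circ$ the closed one of side $(1+2\tau)\ell_Q$. As $Q'$ ranges over the children of $Q$, the cubes $Q'^*$ have disjoint closures and lie in $Q^\circ$. Each set $D_Q=Q^*\setminus\bigcup_{Q'}Q'^\circ$ is a rescaled copy of a fixed Lipschitz domain, which is connected because $n\ge2$. No point belongs to more than two of these sets.

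Let $c_Q$ be the mean of $u$ on $Q^*\setminus Q^\circ$, and let $a_Q=\ell_Q^{-1}\int_{Q^*}|u-c_Q|\di x$. Both $c_Q$ and $c_{Q'}$ are means over subsets of $D_Q$, so the Poincar\'e inequality in $D_Q$ gives
\[
a_Q\le C\int_{D_Q}|\nabla u|\di x+\kappa\sum_{Q'}a_{Q'}.
\]
The sum $\sum_Qa_Q$ is finite, because $u$ is Lipschitz and $\sum_Q\ell_Q^n<+\infty$. Since $\kappa<1$, summing the last inequality gives $\sum_Qa_Q\lesssim[h]$.

Now let $x\in K$, and let $Q_k$ be the cube of generation $k$ containing $x$, with side $\ell_k=\kappa^k$. We have $|u(x)-c_{Q_k}|\lesssim\sum_{j\ge k}\ell_j^{1-n}a_{Q_j}$, and $|x-y|\gtrsim\ell_k$ for $y\notin Q_{k+1}^*$. Splitting $\R^n$ into the sets $Q_k^*\setminus Q_{k+1}^*$ and $\R^n\setminus Q_0^*$, we obtain
\[
|h(x)|\lesssim\int_{\R^n}\frac{|u(x)-u(y)|}{|x-y|^{n+\beta}}\di y\lesssim\|u\|_{L^{n/(n-1)}}+\sum_{k\ge0}\ell_k^{-\beta}\sum_{j\ge k}\ell_j^{1-n}a_{Q_j}\lesssim[h]+\sum_{j\ge0}\ell_j^{-s}a_{Q_j},
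\]
where we used the Sobolev inequality. Since $\mu(Q)=\ell_Q^s$, integration with respect to $\mu$ proves~\eqref{eq:dust}.
\end{example}

For $n\ge2$, the two examples show that the null sets of $\Capa_\alpha$ differ both from those of $\Haus{n-\alpha}$ and from those of $\dot C_{2\alpha/3,3/2}$.

\end{document}
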